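\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}

\title{Stars, Paths and the Airplane Rearrangement Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tarocchi's theorem that the Airplane rearrangement group $T_A$ is finitely generated and splits over its commutator subgroup with quotient $\mathbb{Z}$, this subgroup being simple and finitely generated. Each graph pair diagram has an underlying tree, and it factors into smaller diagrams unless that tree is a star or a path. It follows that $T_A$ is generated by Thompson's group $T$ and one more element, and the statements about $[T_A,T_A]$ are quickly deduced from this.
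\end{abstract}

\maketitle

\section*{Introduction}

Belk and Forrest \cite{BF15} defined an analogue of Thompson's groups $F$ and $T$ that acts on the Basilica Julia set, and later placed it in the large family of rearrangement groups of fractals \cite{BF19}. The member of this family that acts on the Airplane is denoted by $T_A$. The purpose of this paper is to give a simpler proof of the following result of Tarocchi \cite{Tar}.

\medskip
\noindent\textbf{Main Theorem.}
\emph{Both $T_A$ and $[T_A,T_A]$ are finitely generated, $[T_A,T_A]$ is simple, and $T_A\simeq[T_A,T_A]\rtimes\mathbb{Z}$.}
\medskip

The proof in \cite{Tar} finds five generators by an induction on the depth of the components of the Airplane, followed by an induction on the number of components in a diagram. Simplicity is obtained there from transitivity properties of $[T_A,T_A]$, two applications of the double commutator trick, the structure of $[F,F]$ and some relations among the generators. Finite generation of $[T_A,T_A]$ requires the study of a further subgroup acting as $F$ on a ray. More recently, Perego and Tarocchi \cite{PT} showed that $T_A$ has type $F_\infty$, using a general finiteness criterion. This proves again that $T_A$ is finitely generated, but does not give the statements about $[T_A,T_A]$.

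Our proof rests on two observations. The first is that a diagram is a product of at most three smaller ones unless its underlying tree is a star or a path, and that these two exceptions give exactly $T$ and $F\rtimes\mathbb{Z}/2$. The second is that, as a consequence, $T_A=\langle T,\xi\rangle$ for one element $\xi$ which is the identity on a cell. A conjugate of $\xi$ supported in that cell commutes with $\xi$ and with a point stabilizer of $T$, and this yields both the simplicity and the finite generation of $[T_A,T_A]$. Components, their transitivity properties and the group $[F,F]$ play no role. We quote only the basic formalism of graph pair diagrams and classical facts about $F$ and $T$.

Several ingredients are borrowed. The copies of $F$ and $T$, the remark that blue edges may be reversed, and the homomorphism onto $\mathbb{Z}$ come from \cite{Tar}; we construct them again below. The description of expansions by trees and of their collapsible subgraphs appears in \cite{PT}. Our induction is an elementary form of the descending link arguments of \cite{Bro,BF19,PT}, in which we determine the exceptional graphs instead of showing that there are finitely many. The double commutator trick goes back to Higman \cite{Hig} and Epstein \cite{Eps}. Using commuting elements to generate a kernel finitely is a familiar device from the theory of the invariant of Bieri, Neumann and Strebel \cite{BNS}.

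Sections \ref{sec_Thompson} and \ref{sec_limit} contain the background. Section \ref{sec_trees} describes expansions in terms of trees, and Section \ref{sec_copies} identifies the diagrams coming from stars and paths. Generators of $T_A$ are found in Section \ref{sec_generators}, and the commutator subgroup is treated in Section \ref{sec_commutator}. Throughout, maps are composed from right to left and $[a,b]=aba^{-1}b^{-1}$.

\section{Thompson's groups $F$ and $T$}\label{sec_Thompson}

A \textbf{dyadic subdivision} of $[0,1]$, or of $S^1=\mathbb{R}/\mathbb{Z}$, is one obtained from $[0,1]$ by finitely many halvings of intervals. We always assume that there are at least two intervals. An element of $F$ (respectively $T$) is given by an order-preserving (respectively cyclic-order-preserving) bijection between the intervals of two dyadic subdivisions, extended affinely. Two such bijections give the same element exactly when they become equal after repeatedly halving an interval together with its image.

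We write $(a_0,\dots,a_n)\mapsto(b_0,\dots,b_n)$ for the map that sends each $a_i$ to $b_i$ and is affine in between. The following facts can be found in \cite[Sections 2, 4 and 5]{CFP}.
\begin{itemize}
\item $F$ is not abelian, is transitive on the dyadic points of $(0,1)$, and is generated by
\begin{align*}
X_0&:(0,\tfrac14,\tfrac12,1)\mapsto(0,\tfrac12,\tfrac34,1),\\
X_1&:(0,\tfrac12,\tfrac58,\tfrac34,1)\mapsto(0,\tfrac12,\tfrac34,\tfrac78,1).
\end{align*}
\item $T$ is finitely generated and simple, and its stabilizer of $0$ is $F$.
\end{itemize}

Let $S$ be the stabilizer of $\frac12$ in $T$ and let $\delta\in T$ be the rotation by $\frac12$. Being conjugate under $\delta$ to the stabilizer of $0$, the group $S$ is non-abelian and transitive on the dyadic points other than $\frac12$. So for $g\in T\setminus S$ there is $s\in S$ with $sg(\frac12)=0$, that is, with $\delta sg\in S$. Hence
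\begin{equation}\label{eq_T}
T=\langle S,\delta\rangle.
\end{equation}

\section{Limit spaces and rearrangements}\label{sec_limit}

We recall what we need from \cite[Sections 1 and 2]{BF19}, in the case of the Airplane.

\subsection{The Airplane limit space}

The \textbf{base graph} is a directed red cycle of length two with a blue edge leaving each of its vertices. We call these blue edges $\ell$ and $r$. An edge $e$ of a graph $\Gamma$ is \textbf{expanded} by substituting a \textbf{replacement graph} for it, as in Figure \ref{fig_rules}, and the result is written $\Gamma\lhd e$.
\begin{itemize}
\item A red edge becomes a directed red path of length two with the same initial and terminal vertices, plus a blue edge from its middle vertex to a new vertex.
\item A blue edge becomes a copy of the base graph, whose two vertices of degree one are glued to the ends of the edge.
\end{itemize}
An \textbf{expansion} is a graph obtained from the base graph by finitely many such steps. Any two expansions can be expanded to a common one.

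\begin{figure}[ht]\centering
\begin{tikzpicture}[semithick,>=stealth,v/.style={circle,fill=black,inner sep=1.2pt}]
\node[v] (a) at (0,0) {}; \node[v] (b) at (1.2,0) {};
\draw[->,red] (a) -- (b);
\node at (1.75,0) {$\leadsto$};
\node[v] (c) at (2.3,0) {}; \node[v] (d) at (3.3,0) {};
\node[v] (e) at (4.3,0) {}; \node[v] (f) at (3.3,.8) {};
\draw[->,red] (c) -- (d); \draw[->,red] (d) -- (e); \draw[->,blue] (d) -- (f);
\node[v] (g) at (5.8,0) {}; \node[v] (h) at (7,0) {};
\draw[->,blue] (g) -- (h);
\node at (7.55,0) {$\leadsto$};
\node[v] (i) at (8.1,0) {}; \node[v] (j) at (9,0) {};
\node[v] (k) at (9.9,0) {}; \node[v] (l) at (10.8,0) {};
\draw[->,blue] (j) -- (i); \draw[->,blue] (k) -- (l);
\draw[->,red] (k) to[out=90,in=90,looseness=1.4] (j);
\draw[->,red] (j) to[out=270,in=270,looseness=1.4] (k);
\end{tikzpicture}
\caption{The red and blue rules. The last graph is also the base graph.}
\label{fig_rules}
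\end{figure}

The \textbf{limit space} $X$ is a compact metrizable quotient of the space of infinite sequences $e_0e_1\cdots$, where $e_0$ is an edge of the base graph and $e_{i+1}$ is an edge of the replacement graph for the color of $e_i$. Two sequences are identified when, for each $n$, their prefixes of length $n$ name edges with a common vertex. Here an edge $e$ of an expansion is named by a finite sequence, and its \textbf{cell} $\chi(e)\subseteq X$ is the image of the set of sequences with prefix $e$. The cells of an expansion cover $X$, and every nonempty open set contains a cell. The cells $L=\chi(\ell)$ and $R=\chi(r)$ are disjoint.

Changing the prefix gives a \textbf{canonical homeomorphism} between any two cells of the same color. The group $T_A$ consists of the \textbf{rearrangements}, the homeomorphisms of $X$ that are canonical on each cell of some expansion.

\subsection{Diagrams}

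A \textbf{graph pair diagram} is a map between two expansions that is an isomorphism of colored directed graphs. It defines a rearrangement, which sends the cell of each edge canonically to the cell of its image. Every rearrangement arises in this way, and all of its graph pair diagrams are obtained from a unique reduced one by repeatedly expanding an edge together with its image \cite[Section 1.4]{BF19}.

The blue replacement graph has an involutive automorphism that exchanges its ends, the \textbf{half-turn}. This lets us disregard blue directions. From now on, an \textbf{isomorphism} must preserve colors and the directions of red edges only, and a \textbf{diagram} is an isomorphism between two expansions. An isomorphism $\varphi:\Gamma\to\Gamma'$ extends uniquely to an isomorphism $\Gamma\lhd e\to\Gamma'\lhd\varphi(e)$, using the half-turn if $\varphi$ reverses $e$. We call this \textbf{expanding} $\varphi$. Conversely, any isomorphism $\Gamma\lhd e\to\Gamma'\lhd e'$ that matches the two inserted subgraphs is obtained in this way.

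Expanding all the reversed edges turns a diagram into a graph pair diagram, so each diagram represents a rearrangement. On the cell of a reversed edge, this acts as the half-turn followed by the canonical homeomorphism. Thus composing diagrams corresponds to composing rearrangements, and two diagrams represent the same rearrangement if and only if they can be expanded to a common diagram.

\section{Expansions and trees}\label{sec_trees}

\begin{definition}
Take a finite blue tree with at least two edges. Replace each vertex of degree $d\geq2$ with a directed red cycle of length $d$, attaching the $d$ blue edges to its $d$ vertices in any order. We call the result an \textbf{Airplane graph}, and the tree is its \textbf{skeleton}. Its \textbf{size} is the number of blue edges. An edge that ends at a leaf is \textbf{pendant}.
\end{definition}

The base graph is the only Airplane graph of size two. Expanding a blue edge subdivides an edge of the skeleton, and expanding a red edge attaches a new leaf to an inner vertex of the skeleton. Hence all expansions are Airplane graphs.

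To undo these moves, we single out two kinds of subgraphs, called \textbf{pieces}. Let $v$ be a vertex of the skeleton.
\begin{itemize}
\item If $v$ has degree two, its red cycle and its two blue edges form a \textbf{blue piece} based at $v$.
\item If $v$ has degree at least three, each pendant edge at $v$ forms, with the two red edges that it meets, a \textbf{red piece} based at $v$.
\end{itemize}
The subgraph inserted when an edge is expanded is a piece, and each leaf belongs to a piece based at its neighbor. In an Airplane graph of size at least three, any piece $P$ can be \textbf{collapsed} to a single edge $e_P$ of its color. This gives an Airplane graph of size one less, from which the original is recovered by expanding $e_P$.

Two pieces $P,Q$ are \textbf{disjoint} if they have no edge in common. In this case they can both be collapsed. Indeed, $Q$ is still a piece once $P$ is collapsed: if they are red pieces on the same cycle, that cycle retains the two red edges of $Q$ and the edge $e_P$. Moreover $Q$ is not the whole graph, as it misses $e_P$, so the size is still at least three.

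\begin{lemma}\label{lem_realize}
Let $p$ be a pendant edge of an Airplane graph $\Gamma$. There is an isomorphism from $\Gamma$ to an expansion that sends $p$ to $\ell$.
\end{lemma}

\begin{proof}
We use induction on the size. In size two, $\Gamma$ is the base graph and the half-turn exchanges $\ell$ and $r$. In larger size, take a piece $P$ containing a pendant edge other than $p$. It does not contain $p$, since a piece with two pendant edges is the whole graph. Collapse $P$, apply the induction hypothesis, and expand the resulting isomorphism at $e_P$.
\end{proof}

A tree is a \textbf{star} if it has only one vertex that is not a leaf. The next lemma is the key to the paper.

\begin{lemma}\label{lem_pieces}
Suppose that the skeleton of an Airplane graph is neither a star nor a path. If two pieces $P,Q$ are not disjoint, then some piece is disjoint from both.
\end{lemma}

\begin{proof}
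Pieces with a common edge are either both red and based at the same vertex, or both blue and based at equal or adjacent vertices. If $P,Q$ are red, let $Z$ consist of the vertex at which they are based. If they are blue, let $Z$ be the maximal chain of vertices of degree two containing the vertices at which they are based. In both cases, every piece based outside $Z$ is disjoint from $P$ and $Q$.

If all the leaves were adjacent to $Z$, the skeleton would be a star in the red case. In the blue case it would have only two leaves, so it would be a path. Hence some leaf has its neighbor outside $Z$, and the piece containing this leaf is as required.
\end{proof}

\section{Copies of $F$ and $T$ in $T_A$}\label{sec_copies}

\subsection{Stars}

The skeleton of an expansion is a star exactly when no blue edge has been expanded. Identify the red cycle of the base graph with $S^1$, so that $r$ is attached at $0$ and $\ell$ at $\frac12$. Then these expansions correspond to the dyadic subdivisions of $S^1$: red edges are intervals, and expanding is halving. The diagrams between them correspond to the cyclic-order-preserving bijections of intervals.

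Therefore the rearrangements represented by such diagrams form a copy of $T$, which we identify with $T$. The rotation $\delta$ is represented by the half-turn of the base graph. The elements of $S$ send $\ell$ to itself without reversing it, so they fix $L$ pointwise.

\subsection{Paths}

The skeleton of an expansion is a path exactly when no red edge has been expanded. Let $\ell$ and $r$ stand for $[0,\frac12]$ and $[\frac12,1]$. Then these expansions correspond to the dyadic subdivisions of $[0,1]$: blue edges are intervals, red cycles are the points between them, and expanding is halving. Between two such expansions of equal size there are exactly two diagrams, one preserving and one reversing the order of the intervals.

Therefore the rearrangements represented by such diagrams form a copy of the group $F\rtimes\langle\delta\rangle$ of homeomorphisms of $[0,1]$, where the same rearrangement $\delta$ now appears as the reflection $s\mapsto1-s$. In the rest of the paper, $F$ denotes this copy. We will use its element
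\[
\xi:(0,\tfrac14,\tfrac38,\tfrac12,1)\mapsto(0,\tfrac14,\tfrac12,\tfrac34,1).
\]
It fixes pointwise the cell $J\subseteq L$ of the pendant edge $[0,\frac14]$.

\begin{lemma}\label{lem_xi}
$F\leq\langle\delta,\xi\rangle$.
\end{lemma}

\begin{proof}
Applying $\xi,\delta,\xi^{-1},\delta$ in turn gives
\begin{align*}
(0,\tfrac14,\tfrac38,\tfrac12,1)&\mapsto(0,\tfrac14,\tfrac12,\tfrac34,1)\mapsto(1,\tfrac34,\tfrac12,\tfrac14,0)\\
&\mapsto(1,\tfrac12,\tfrac38,\tfrac14,0)\mapsto(0,\tfrac12,\tfrac58,\tfrac34,1),
\end{align*}
so $\delta\xi^{-1}\delta\xi=X_0$. Applying $X_0$ to both subdivisions in the definition of $\xi$ gives those in the definition of $X_1$, so $X_0\xi X_0^{-1}=X_1$.
\end{proof}

\section{Generators of $T_A$}\label{sec_generators}

\begin{theorem}\label{thm_generators}
$T_A=\langle T,\xi\rangle$. In particular, $T_A$ is finitely generated.
\end{theorem}

\begin{proof}
We show by induction on the size $n$ of $E$ that every diagram $\varphi:E\to E'$ represents an element of $\langle T,\xi\rangle$. If the skeleton of $E$ is a star or a path, then so is that of $E'$, and the claim follows from Section \ref{sec_copies}. This includes the case $n=2$. Assume now that the skeleton is neither.

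Say that a diagram $\mu$ with domain $E$ is \textbf{adapted} to a piece $P$ of $E$ if its range has the form $E_0\lhd e$, where $E_0$ is an expansion and $\mu(P)$ is the subgraph inserted for $e$. We make two remarks.
\begin{enumerate}
\item \emph{If $\mu$ and $\nu$ are adapted to the same piece, then $\nu\mu^{-1}$ represents an element of $\langle T,\xi\rangle$.} Indeed, $\nu\mu^{-1}$ matches the inserted subgraphs, so it is obtained by expanding a diagram of size $n-1$.
\item \emph{If $P$ and $Q$ are disjoint, then some diagram is adapted to both.} To see this, collapse $P$ and $Q$, and map the resulting Airplane graph isomorphically to an expansion by Lemma \ref{lem_realize}. Then expand this isomorphism at $e_P$ and $e_Q$, noting that either of the two edges may be expanded last.
\end{enumerate}

Since neither $E$ nor $E'$ is the base graph, the identity of $E$ is adapted to some piece $P$, and $\varphi$ is adapted to some piece $Q$. If $P$ and $Q$ are disjoint, take $\mu$ adapted to both and apply (1) to the two factors of
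\[
\varphi=(\varphi\mu^{-1})\,\mu.
\]
Otherwise, Lemma \ref{lem_pieces} gives a piece $P'$ disjoint from both. Take $\mu$ adapted to $P$ and $P'$, take $\nu$ adapted to $P'$ and $Q$, and apply (1) to the three factors of
\[
\varphi=(\varphi\nu^{-1})(\nu\mu^{-1})\,\mu.\qedhere
\]
\end{proof}

\section{The commutator subgroup of $T_A$}\label{sec_commutator}

\subsection{The abelianization}

Expanding does not change the degree of an existing vertex, so whether an edge is pendant does not depend on the expansion in which it is viewed. For an expansion $E$, let $\lambda(E)$ be the number of pendant edges that are expanded in passing from the base graph to $E$. The set of expanded edges, and hence this number, depends only on $E$. If $g\in T_A$ has a diagram $E\to E'$, put
\[
\Lambda(g)=\lambda(E')-\lambda(E).
\]
Expanding the diagram at an edge adds $1$ to both terms if the edge is pendant, and changes neither term otherwise. So $\Lambda$ is well defined. It is additive on composable diagrams, so $\Lambda:T_A\to\mathbb{Z}$ is a homomorphism. (It is a logarithm of the global extremal derivative of \cite{Tar}.)

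The domain of $\xi$ is obtained by expanding $[0,\frac12]$, which is pendant, and $[\frac14,\frac12]$, which is not. Its range is obtained by expanding $[0,\frac12]$ and $[\frac12,1]$, both pendant. Thus $\Lambda(\xi)=1$.

\begin{theorem}\label{thm_kernel}
The subgroups $[T_A,T_A]$ and $\ker\Lambda$ both equal the normal closure of $T$ in $T_A$. In particular, $T_A=[T_A,T_A]\rtimes\langle\xi\rangle$ and $\langle\xi\rangle\simeq\mathbb{Z}$.
\end{theorem}

\begin{proof}
Let $M$ be the normal closure. Since $T$ is perfect, $M\leq[T_A,T_A]\leq\ker\Lambda$. By Theorem \ref{thm_generators}, every element of $T_A$ has the form $m\xi^k$ with $m\in M$. As $\Lambda(m\xi^k)=k$, we get $\ker\Lambda=M$, and the splitting follows.
\end{proof}

\subsection{An element of small support}

A rearrangement is \textbf{supported} in a set if it fixes every point outside that set. Rearrangements supported in disjoint sets commute.

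\begin{lemma}\label{lem_compress}
If $B$ is the cell of a pendant edge and $B'$ is any cell, then $h(X\setminus B)\subseteq B'$ for some $h\in T_A$.
\end{lemma}

\begin{proof}
A blue cell contains a red cell, and a red cell contains the cell of a pendant edge. So we may assume that $B'$ is also the cell of a pendant edge. By Lemma \ref{lem_realize}, $T_A$ can send the cell of any pendant edge to $L$, so it is transitive on such cells. We may therefore assume that $B=L$ and $B'=R$. Now $h=\xi$ works: the set $X\setminus L$ is covered by $R$ and the two red cells at $\frac12$, and $\xi$ sends these to the cell of $[\frac34,1]$ and the two red cells at $\frac34$, all of which lie in $R$.
\end{proof}

\begin{corollary}\label{cor_eta}
There is $\eta\in T_A$ with $\Lambda(\eta)=1$ that commutes with $\xi$, with $\delta\eta\delta$ and with every element of $S$.
\end{corollary}

\begin{proof}
The element $\xi$ is supported in $X\setminus J$, so by Lemma \ref{lem_compress} it has a conjugate $\eta$ supported in $J$. The elements of $S$ and $\xi$ fix $J$ pointwise. So does $\delta\eta\delta$, which is supported in $\delta(J)\subseteq R$.
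\end{proof}

We fix such an $\eta$ for the remaining two proofs.

\subsection{Simplicity}

\begin{theorem}\label{thm_simple}
Every nontrivial subgroup $N\leq T_A$ normalized by $[T_A,T_A]$ contains $[T_A,T_A]$. In particular, $[T_A,T_A]$ is simple.
\end{theorem}

\begin{proof}
Take a nontrivial $f\in N$ and a cell $B$ disjoint from $f(B)$. Since $S$ fixes $L$ pointwise, Lemma \ref{lem_compress} gives $h\in T_A$ such that the elements of $hSh^{-1}$ are supported in $B$. Choose $a,b\in hSh^{-1}\leq[T_A,T_A]$ with $c=[a,b]\neq1$. The element $fa^{-1}f^{-1}$ is supported in $f(B)$, so it commutes with $b$. Hence
\[
c=[a\cdot fa^{-1}f^{-1},\,b]=[[a,f],b]\in N.
\]

The element $\eta'=h\eta h^{-1}$ commutes with $c$. Since $\Lambda(\eta')=1$, we have $T_A=[T_A,T_A]\langle\eta'\rangle$, so every conjugate of $c$ under $T_A$ is a conjugate under $[T_A,T_A]$. Thus $N$ contains the normal closure of $c$ in $T_A$. This normal subgroup contains the nontrivial element $h^{-1}ch$ of the simple group $T$, so it contains $T$. By Theorem \ref{thm_kernel} it contains $[T_A,T_A]$.
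\end{proof}

\subsection{Finite generation}

\begin{theorem}\label{thm_fg}
$[T_A,T_A]=\langle T,\ \xi\eta^{-1},\ [\delta,\eta]\rangle$. In particular, $[T_A,T_A]$ is finitely generated.
\end{theorem}

\begin{proof}
Call the group on the right $H$, and put $u=[\delta,\eta]=(\delta\eta\delta)\eta^{-1}$. Note that $H\leq\ker\Lambda$. By \eqref{eq_T}, $H$ is generated by $S$, $\xi\eta^{-1}$, $u$ and $\delta$. The element $\eta$ commutes with all of these except $\delta$, for which we have $\eta\delta\eta^{-1}=\delta u$ and therefore $\eta^{-1}\delta\eta=\delta u^{-1}$. So $\eta$ normalizes $H$, and $H\langle\eta\rangle$ is a subgroup. It contains $T$ and $\xi$, so it is all of $T_A$. Since $\Lambda(\eta)=1$, it follows that $H=\ker\Lambda=[T_A,T_A]$.
\end{proof}

Theorems \ref{thm_generators}, \ref{thm_kernel}, \ref{thm_simple} and \ref{thm_fg} together prove the Main Theorem.

\end{document}
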